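\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\CT}{CT}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{A Short Unified Proof of the Dyson, Morris, Aomoto, and
Forrester Constant Term Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce the Morris, Aomoto, and Forrester constant term identities
from a single two-term recurrence, obtained by integrating by parts
with the product of the Dunkl operators. The initial value comes from
the interpolation formula with which Good proved Dyson's identity.
The argument is self-contained and uses only Laurent polynomials. It
also gives the multi-component form of Forrester's identity.
\end{abstract}

\section{Introduction}

Our subject begins with an identity that Dyson \cite{dyson} put
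forward as a conjecture in 1962. We write $\CT$ for the constant term
of a Laurent polynomial.

\begin{thm}\label{t-dyson}
If $a_0,\dots,a_n$ are nonnegative integers, then
\[
\CT\prod_{0\le i\ne j\le n}\Bigl(1-\frac{x_i}{x_j}\Bigr)^{a_j}
=\frac{(a_0+\cdots+a_n)!}{a_0!\cdots a_n!}.
\]
\end{thm}

The first proofs are due to Gunson \cite{gunson} and Wilson
\cite{wilson}, and the shortest to Good \cite{good}.

The next three identities concern the product
\[
H:=\prod_{l=1}^n\Bigl(1-\frac{x_l}{x_0}\Bigr)^{a}
\Bigl(1-\frac{x_0}{x_l}\Bigr)^{b}
\prod_{1\le i\ne j\le n}\Bigl(1-\frac{x_i}{x_j}\Bigr)^{k},
\]
where $a,b,k$ are nonnegative integers. Its constant term was found
by Morris \cite{morris}.

\begin{thm}\label{t-morris}
\[
\CT H=M_n(a,b,k):=\prod_{l=0}^{n-1}
\frac{(a+b+kl)!\,(kl+k)!}{(a+kl)!\,(b+kl)!\,k!}.
\]
\end{thm}

Aomoto's extension \cite{aomoto} of the Selberg integral takes the
following form as a constant term. Here $\chi$ is the truth value,
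$1$ or $0$, of its argument.

\begin{thm}\label{t-aomoto}
For every integer $m$,
\[
\CT H\prod_{l=1}^n\Bigl(1-\frac{x_l}{x_0}\Bigr)^{\chi(l\le m)}
=\prod_{l=0}^{n-1}
\frac{(a+b+kl+\chi(l\ge n-m))!\,(kl+k)!}
     {(a+kl+\chi(l\ge n-m))!\,(b+kl)!\,k!}.
\]
\end{thm}

Forrester \cite{forrester} conjectured an extension in a different
direction.

\begin{thm}\label{t-forrester}
If $n=n_0+n_1$ with $n_0,n_1\ge0$, then
\begin{multline*}
\CT H\prod_{n_0<i\ne j\le n}\Bigl(1-\frac{x_i}{x_j}\Bigr)\\
=M_{n_0}(a,b,k)\prod_{j=0}^{n_1-1}
\frac{(j+1)\,(a+b+kn_0+(k+1)j)!\,(kn_0+(k+1)j+k)!}
     {(a+kn_0+(k+1)j)!\,(b+kn_0+(k+1)j)!\,k!}.
\end{multline*}
\end{thm}

Gessel, Lv, Xin, and Zhou \cite{glxz} proved Theorems
\ref{t-dyson}--\ref{t-aomoto} by one method, which also gave Theorem
\ref{t-forrester} for $n_1\in\{2,3,n-1\}$ and for $n\le5$. They
continue the constant term to negative $a$, locate its zeros when $k$
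is large, and reach the remaining $k$ through a rationality theorem.
K\'arolyi, Nagy, Petrov, and Volkov \cite{knpv} proved Theorem
\ref{t-forrester} in full. They write the constant term as a sum over
a grid, show by a combinatorial analysis that one term survives, and
evaluate that term. A version with several groups of variables,
conjectured by Baker and Forrester \cite{bf98}, was proved by Zhou
\cite{zhou} with a long refinement of the method of zeros; see
\cite{hjz} for a recent development of that method. The last four
papers treat $q$-analogs, which we do not consider.

Our aim is a shorter route to these identities, with no search for
zeros or grid points and no restriction on $k$. Theorems
\ref{t-morris}--\ref{t-forrester} will be read off from one formula.

Let $\pi$ be a partition of the set $[n]:=\{1,\dots,n\}$ into blocks.
Write $i\sim j$ if $i$ and $j$ are distinct elements of one block,
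and put
\[
P_\pi:=\prod_{i\ne j}\Bigl(1-\frac{x_i}{x_j}\Bigr)^{k+\chi(i\sim j)}.
\]
Let $U$ be a union of blocks. For each block $B$, list the numbers
$1,\dots,|B|$ if $B\subseteq U$, and the numbers $0,\dots,|B|-1$
otherwise. Sort the combined list as $\mu_0\le\dots\le\mu_{n-1}$ and
set $u_l:=\mu_l+kl$. Let $e_l$ be the value that $u_l$ takes when
$U=\varnothing$.

\begin{thm}\label{t-main}
With this notation,
\begin{multline}\label{e-main}
\CT P_\pi\prod_{l=1}^n
\Bigl(1-\frac{x_l}{x_0}\Bigr)^{a+\chi(l\in U)}
\Bigl(1-\frac{x_0}{x_l}\Bigr)^{b}\\
=\prod_{B\in\pi}|B|!\;\prod_{l=0}^{n-1}
\frac{(a+b+u_l)!\,(e_l+k)!}{(a+u_l)!\,(b+e_l)!\,k!}.
\end{multline}
\end{thm}

The proof imitates the case $n=1$. There the Morris constant term is,
up to sign, the residue of $(1-x)^{a+b}x^{-b-1}$, and integration by
parts relates its values at $b$ and $b+1$. In $n$ variables we
replace $d/dx$ by the product of the $n$ Dunkl operators. We split
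the factors indexed by $i\sim j$ into two products of Vandermonde
determinants, one in the variables $1-x_l$ and one in the variables
$1/x_l$. Each has the least degree that its antisymmetry allows, and
this forces the operator to leave it intact, so the one-variable
calculation goes through.

The tools are known, and we prove them only to keep the paper
self-contained. Integration by parts combined with symmetry is
Aomoto's method \cite{aomoto}, used for constant terms by Kadell
\cite{kadell}. Opdam \cite{opdam} evaluated constant terms by moving
a shift operator across a pairing. The operators below are Dunkl's
\cite{dunkl}, and their antisymmetry is standard \cite{rosler03}.
Products of Vandermonde determinants are known eigenfunctions in the
theory of Jack polynomials with prescribed symmetry \cite{bf97}, to
which Lemma \ref{l-lower} belongs; its simplest case is the Bernstein
identity in \cite[Lemma 5.4]{rosler20}. What we believe to be new is
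the use of these tools to prove Forrester's identity. We do not claim
to improve on Good or Aomoto for Theorems
\ref{t-dyson}--\ref{t-aomoto} taken singly: our proof of the first is
Good's, and for the other two it reduces to a form of Aomoto's. The
gain is that this short argument now proves Theorems
\ref{t-forrester} and \ref{t-main} as well.

\section{Interpolation, integration by parts, and a lowering formula}

This section contains four lemmas. Lemma \ref{l-good} yields Dyson's
identity and will supply the initial value for our recurrence. Lemmas
\ref{l-commute} and \ref{l-parts} show that the Dunkl operators
behave like partial derivatives, and Lemma \ref{l-lower} is the
analog of $(x^s)'=sx^{s-1}$.

\subsection{Good's formula}

\begin{lem}\label{l-good}
For a nonempty finite set $S$ of indices,
\[
\sum_{j\in S}\ \prod_{i\in S\setminus\{j\}}
\Bigl(1-\frac{x_j}{x_i}\Bigr)^{-1}=1.
\]
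\end{lem}

\begin{proof}
Put $z=0$ in the Lagrange formula
$1=\sum_j\prod_{i\ne j}(z-x_i)/(x_j-x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dyson}, following \cite{good}]
Inverting all variables shows that the constant term is
$G(a_0,\dots,a_n):=\CT\prod_j\prod_{i\ne j}(1-x_j/x_i)^{a_j}$. If
every $a_j$ is positive, Lemma \ref{l-good} gives
\[
G(a_0,\dots,a_n)=\sum_j G(a_0,\dots,a_j-1,\dots,a_n).
\]
If $a_j=0$, then $x_j$ occurs only in the factors
$(1-x_i/x_j)^{a_i}$, so taking the constant term in $x_j$ deletes the
argument $a_j$. Finally, $G(a_0)=1$. These rules determine $G$, and
the multinomial coefficient obeys them.
\end{proof}

\subsection{Integration by parts}

We work with Laurent polynomials in $x=(x_1,\dots,x_n)$ over $\QQ$,
and write
\[
X:=x_1\cdots x_n,\qquad x_J:=\prod_{j\in J}x_j,\qquad
\Delta:=\prod_{i<j}(x_i-x_j).
\]
Let $\sigma_{ij}$ interchange $x_i$ and $x_j$. The divided
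differences and the Dunkl operators are
\[
\partial_{ij}f:=\frac{f-\sigma_{ij}f}{x_i-x_j},\qquad
D_i:=\frac{\partial}{\partial x_i}+k\sum_{j\ne i}\partial_{ij},
\]
and we set $D:=D_1\cdots D_n$. For integers $\alpha\ge\beta$,
\begin{equation}\label{e-dd}
\partial_{ij}(x_i^\alpha x_j^\beta)
=-\partial_{ij}(x_i^\beta x_j^\alpha)
=\sum_{\beta\le t<\alpha}x_i^{t}x_j^{\alpha+\beta-1-t}.
\end{equation}
Thus $D_i$ acts on Laurent polynomials and lowers the degree by one.
Permuting the variables permutes the $D_i$ in the same way.

\begin{lem}\label{l-commute}
The $D_i$ commute. Hence $D$ commutes with every permutation of the
variables.
\end{lem}

\begin{proof}
We use the standard argument (see \cite{em}). From the definition,
$[D_i,x_l]=-k\sigma_{il}$ for $l\ne i$, and
$[D_i,x_i]=1+k\sum_{l\ne i}\sigma_{il}$. Also, $D_i$ commutes with
each transposition that fixes $i$. So for $i\ne j$ the operator
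\[
[[D_i,D_j],x_l]=[D_i,[D_j,x_l]]-[D_j,[D_i,x_l]]
\]
is $0$ if $l\notin\{i,j\}$, and is $\pm k[D_i+D_j,\sigma_{ij}]=0$ if
$l\in\{i,j\}$. Therefore $[D_i,D_j]$ commutes with multiplication by
any Laurent polynomial. It annihilates $1$, so it is zero.
\end{proof}

Let $\langle f,g\rangle$ be the coefficient of $X^{-1}$ in
$fg\Delta^{2k}$.

\begin{lem}\label{l-parts}
We have $\langle D_if,g\rangle=-\langle f,D_ig\rangle$, and hence
$\langle Df,g\rangle=(-1)^n\langle f,Dg\rangle$.
\end{lem}

\begin{proof}
Since
$\partial\Delta^{2k}/\partial x_i=2k\sum_{j\ne i}\Delta^{2k}/(x_i-x_j)$,
\[
(g\,D_if+f\,D_ig)\Delta^{2k}
=\frac{\partial}{\partial x_i}\bigl(fg\Delta^{2k}\bigr)
-\sum_{j\ne i}(g\,\sigma_{ij}f+f\,\sigma_{ij}g)
\frac{k\Delta^{2k}}{x_i-x_j}.
\]
A derivative has no term in $X^{-1}$. Neither has the $j$th summand,
because it is a Laurent polynomial that changes sign under
$\sigma_{ij}$.
\end{proof}

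\subsection{A lowering formula}

Put $\Delta_\pi(x):=\prod_{i<j,\,i\sim j}(x_i-x_j)$ and
$x^{-1}:=(x_1^{-1},\dots,x_n^{-1})$. Expanding one Vandermonde
determinant for each block shows that the exponents of every monomial
of $x_U\Delta_\pi(x)$ are $\mu_0,\dots,\mu_{n-1}$ in some order.

\begin{lem}\label{l-lower}
Let $s$ be an integer and let $f$ be either $X^sx_U\Delta_\pi(x)$ or
$X^s\Delta_\pi(x^{-1})$. If $\nu_1\le\dots\le\nu_n$ are the exponents
of a monomial of $f$, sorted, then
\[
Df=\prod_{i=1}^n\bigl(\nu_i+k(i-1)\bigr)\cdot\frac fX.
\]
\end{lem}

\begin{proof}
By \eqref{e-dd}, when $\partial_{ij}$ acts on a monomial with
exponents $\alpha_1,\dots,\alpha_n$, the new exponents of $x_i$ and
$x_j$ are at least $\min(\alpha_i,\alpha_j)$ and less than
$\max(\alpha_i,\alpha_j)$. The other exponents do not change. So for
any integer $r$ and any $J\subseteq[n]$,
\begin{align}
D_i\bigl(X^rx_J\,\QQ[x]\bigr)
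&\subseteq X^rx_{J\setminus\{i\}}\,\QQ[x]
\qquad\text{if $i\in J$},\label{e-low}\\
D_i\bigl(X^rx_J^{-1}\,\QQ[x^{-1}]\bigr)
&\subseteq X^rx_{J\cup\{i\}}^{-1}\,\QQ[x^{-1}].\label{e-up}
\end{align}

We first show that $Df$ is a scalar multiple of $f/X$. In the first
case, by \eqref{e-low}, the $D_i$ with $i\in U$ together carry $f$
into $X^s\QQ[x]=X^{s-1}x_{[n]}\QQ[x]$. Applying the other $D_i$ then
gives $Df=X^{s-1}x_Uh(x)$ for a polynomial $h$. In the second case
\eqref{e-up} gives $Df=X^{s-1}h(x^{-1})$ for a polynomial $h$. In
both cases $h$ is homogeneous of the same degree as $\Delta_\pi$. If
$i\sim j$ then $\sigma_{ij}f=-f$, so $\sigma_{ij}h=-h$ by Lemma
\ref{l-commute}, and $x_i-x_j$ divides $h$. Hence $h$ is a scalar
multiple of $\Delta_\pi$.

To find the scalar we compare one coefficient. Renumber the variables
so that $x^\nu:=x_1^{\nu_1}\cdots x_n^{\nu_n}$ occurs in $f$. With
square brackets denoting coefficient extraction, it suffices to prove
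that every linear combination $g$ of permutations of $x^\nu$
satisfies
\begin{equation}\label{e-top}
[x^\nu/X]\,Dg=\prod_{i=1}^n\bigl(\nu_i+k(i-1)\bigr)\cdot[x^\nu]\,g.
\end{equation}

We use induction on $n$, the case $n=1$ being clear. Let $p:=\nu_n$
and $G:=D_1\cdots D_{n-1}g$. By \eqref{e-up}, no exponent exceeds $p$
at any stage in forming $G$. The operators $\partial_{in}$ therefore
never produce a term in $x_n^p$, and
\[
[x_n^p]\,G=D'\bigl([x_n^p]\,g\bigr),
\]
where $D'$ is the operator $D$ for the variables $x_1,\dots,x_{n-1}$.
Again by \eqref{e-up}, these $n-1$ variables have exponents less than
$p$ in $G$. So by \eqref{e-dd},
$[x_n^{p-1}]\,\partial_{nj}G=[x_n^p]\,G$ for each $j<n$. Since
$Dg=D_nG$, we obtain
\[
[x_n^{p-1}]\,Dg=\bigl(p+k(n-1)\bigr)\,D'\bigl([x_n^p]\,g\bigr).
\]
The induction hypothesis applies to $[x_n^p]\,g$ and gives
\eqref{e-top}.
\end{proof}

\section{The multi-component constant term identity}\label{s-main}

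Let $C_{\pi,U}(a,b)$ be the left side of \eqref{e-main}. By
homogeneity we may compute it with $x_0=1$.

\begin{lem}\label{l-rec}
For all nonnegative integers $a$ and $b$,
\[
C_{\pi,U}(a,b+1)=C_{\pi,U}(a,b)
\prod_{l=0}^{n-1}\frac{a+b+1+u_l}{b+1+e_l}.
\]
\end{lem}

\begin{proof}
Put $y_l:=1-x_l$ and
\[
F_s:=(y_1\cdots y_n)^s\,y_U\,\Delta_\pi(y),\qquad
g_b:=X^{-b-1-k(n-1)}\Delta_\pi(x^{-1}).
\]
We have $1-1/x_l=-y_l/x_l$ and
$P_\pi=\varepsilon\,\Delta_\pi(y)\Delta_\pi(x^{-1})X^{-k(n-1)}\Delta^{2k}$,
where the sign $\varepsilon$ depends only on $\pi$ and $k$. Hence
\begin{equation}\label{e-pair}
C_{\pi,U}(a,b)=\varepsilon(-1)^{nb}\langle F_{a+b},g_b\rangle.
\end{equation}

The Dunkl operators in the variables $y_l$ are the $-D_i$. So for
$s\ge0$ the first case of Lemma \ref{l-lower} gives
\[
DF_{s+1}=(-1)^n\prod_{l=0}^{n-1}(s+1+u_l)\cdot F_s.
\]
In decreasing order, the exponents of a monomial of $g_b$ are
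$-b-1-e_l-k(n-1-l)$ for $l=0,\dots,n-1$. So the second case gives
\[
Dg_b=(-1)^n\prod_{l=0}^{n-1}(b+1+e_l)\cdot g_{b+1}.
\]
Lemma \ref{l-parts}, applied to $F_{a+b+1}$ and $g_b$, now reads
\[
\prod_{l=0}^{n-1}(a+b+1+u_l)\,\langle F_{a+b},g_b\rangle
=(-1)^n\prod_{l=0}^{n-1}(b+1+e_l)\,\langle F_{a+b+1},g_{b+1}\rangle.
\]
By \eqref{e-pair}, this is the stated recurrence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
When $b=0$, the product over $l$ on the left of \eqref{e-main} is a
polynomial in $x_1,\dots,x_n$ with constant term $1$. Since $P_\pi$
is homogeneous of degree $0$, we get $C_{\pi,U}(a,0)=\CT P_\pi$.
Lemma \ref{l-rec} then gives
\begin{equation}\label{e-ab}
C_{\pi,U}(a,b)=\CT P_\pi\cdot\prod_{l=0}^{n-1}
\frac{(a+b+u_l)!\,e_l!}{(a+u_l)!\,(b+e_l)!}.
\end{equation}
It remains to show that
\begin{equation}\label{e-norm}
\CT P_\pi=\prod_{B\in\pi}|B|!\;\prod_{l=0}^{n-1}\binom{e_l+k}{k}.
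\end{equation}

This is clear for $n=1$. Assume it for $n$, and let $\pi^+$ be a
partition of $\{0,1,\dots,n\}$, with associated numbers
$e_0^+,\dots,e_n^+$. Delete $0$ to obtain a partition $\pi$ of $[n]$,
and let $U$ be what remains of the block of $0$ (possibly nothing).
That block contributed $0,1,\dots,|U|$ to the list for $\pi^+$, so
\[
e_0^+=0,\qquad e_{l+1}^+=u_l+k\quad(0\le l\le n-1).
\]
Multiply the identity of Lemma \ref{l-good}, with $S=U\cup\{0\}$, by
$P_{\pi^+}$. The $|U|+1$ resulting terms are Laurent polynomials.
They have equal constant terms, because $P_{\pi^+}$ is symmetric in
the variables indexed by $S$. The term $j=0$ is
\[
P_\pi\prod_{l=1}^n\Bigl(1-\frac{x_l}{x_0}\Bigr)^{k+\chi(l\in U)}
\Bigl(1-\frac{x_0}{x_l}\Bigr)^{k}.
\]
Hence, by \eqref{e-ab} and the induction hypothesis,
\[
\CT P_{\pi^+}=(|U|+1)\,C_{\pi,U}(k,k)
=(|U|+1)\prod_{B\in\pi}|B|!\;\prod_{l=0}^{n-1}\binom{u_l+2k}{k},
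\]
which is \eqref{e-norm} for $\pi^+$.
\end{proof}

\section{The Morris and Aomoto constant term identities}

\begin{proof}[Proof of Theorems \ref{t-morris} and \ref{t-aomoto}]
Let every block of $\pi$ be a singleton, and let
$U=\{l\in[n]:l\le m\}$. Then $e_l=kl$ and $u_l=kl+\chi(l\ge n-m)$, so
\eqref{e-main} is Aomoto's identity. Morris's identity is the case
$m=0$.
\end{proof}

For these two identities, Lemmas \ref{l-commute} and \ref{l-lower}
can be replaced by the formula
\[
D_i(X^sx_J)=\bigl(s+1+k(n-|J|)\bigr)X^sx_{J\setminus\{i\}}
\qquad(i\in J),
\]
which is immediate from the definition (compare \cite{rosler20}). In
the proof of Lemma \ref{l-rec}, apply the $D_i$ with $i\in U$ to
$F_{a+b+1}$ first. Since $g_b$ is now a power of $X$, the $D_i$ may
act on it in any order.

\section{The Forrester constant term identity}

\begin{proof}[Proof of Theorem \ref{t-forrester}]
The case $n_1=0$ is Theorem \ref{t-morris}. Otherwise let $\pi$ have
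the blocks $\{1\},\dots,\{n_0\}$ and $\{n_0+1,\dots,n\}$, and let
$U=\varnothing$. The sorted list consists of $n_0$ zeros followed by
$0,1,\dots,n_1-1$. Thus $u_l=e_l$ for all $l$, and
\[
e_l=kl\quad(0\le l<n_0),\qquad
e_{n_0+j}=kn_0+(k+1)j\quad(0\le j<n_1).
\]
On the right of \eqref{e-main}, the factors with $l<n_0$ make up
$M_{n_0}(a,b,k)$. The remaining factors, together with
$\prod_B|B|!=\prod_{j=0}^{n_1-1}(j+1)$, make up the product over $j$
in Theorem \ref{t-forrester}.
\end{proof}

We end with two more cases of Theorem \ref{t-main}. With the same
$\pi$, take $U=\{n-m+1,\dots,n\}$, where $n_1\le m\le n$. Then
$u_l=e_l+\chi(l\ge n-m)$, and we recover at $q=1$ the common
extension of the Aomoto and Forrester identities in \cite{knpv}. Next
let $\pi$ be arbitrary and $U=\varnothing$. Deleting an element from
a largest block $B$ removes $e:=e_{n-1}=k(n-1)+|B|-1$ and leaves the
other $e_l$ unchanged. It therefore divides the constant term by
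\[
|B|\,\frac{(a+b+e)!\,(e+k)!}{(a+e)!\,(b+e)!\,k!}.
\]
This is the case $q=1$ of the recursion conjectured in \cite{bf98}
and proved in \cite{zhou}.

\end{document}
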